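# Scaling and the Spectrum of Slow Modes in Animal Behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power laws in the durations of activities and in the repetition of behavioural sequences have been read as signs of a marginally unstable orbit and of a critical state. Here we determine what such laws force on a hidden Markov dynamics, however far from equilibrium. If $t^{-\alpha}$ holds with relative accuracy $\varepsilon$ over a long window, the least number of hidden states per e-fold of time is

$$\pi^{-2}\left[\ln\tfrac1\varepsilon+(\alpha-\tfrac12)\ln\left(\tfrac2\pi\ln\tfrac1\varepsilon\right)+\ln\tfrac{2\sqrt{2\pi}}{\Gamma(\alpha)}\right]+o(1),\qquad\varepsilon\to0 .$$

An equilibrium model attains this number. Unless the number of states grows as a power of the range of times, nearly marginal modes must occur with at least this density throughout the window. We also give an explicit lower bound for every accuracy. On its reported window, the duration law of nesting gilts needs between three and five states at 6% accuracy.

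---

Power law distributions of times are found in the behaviour of many species and were first discussed mainly in connection with Lévy flights [1]. Harnos, Horváth, Lawrence and Vattay [2] found two such laws in nesting gilts. The duration of an activity has density proportional to $(t+t_0)^{-2}$, and the probability of the periodic sequence "alert"–"nosing floor"–… (coded 1-6-1-6-…) decays as the inverse square of its length. By analogy with intermittent maps they proposed a marginally unstable periodic orbit and a critical state. Similar laws have since been derived from differences between individuals [3], slowly fluctuating landscapes [4] and passage through bottlenecks [5]. These works give sufficient mechanisms. In this letter we prove a necessary condition, valid for every finite hidden Markov mechanism, and show that it is asymptotically sharp including its constant.

In Manneville's map [6] the power law comes from trapping near a marginal fixed point. Its piecewise linear version [7] is a strongly irreversible Markov chain. A power law can also be imitated by a mixture of exponentials [8]. For $\alpha=2$ Bochud and Challet [9] found numerically that about 1.7 geometrically spaced rates per decade work best within their ansatz, and the error of such a ladder of rates is known exactly [10].

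Less is known about lower bounds. For real rates there is the classical alternation theory [11], and Darrow [12] recently obtained the sharp leading term, with its factor $\pi^{-2}$, for small absolute error. Irreversible dynamics has complex rates, to which alternation arguments do not apply. For arbitrary matrices Song [13] used Hankel singular values to find the number of states for a given forecast error up to constant factors. Our bound allows complex rates, holds at fixed relative accuracy, fixes the density of states up to an additive $o(1)$, and locates the eigenvalues.

Suppose that an activity corresponds to $N$ states of a hidden Markov chain. The density of its duration is $g(t)=p\,e^{-tW}r$, where $-W$ is the generator restricted to these states, $p$ is the entry distribution and $r$ lists the exit rates. With $D=d/dt$,

$$\prod_{j=1}^N(D+\lambda_j)\,g=0, \tag{1}$$

where the *rates* $\lambda_j$ are the eigenvalues of $W$. We call any real solution of a real equation (1) a *mode sum of order $N$*. Complex and repeated rates are allowed. Pooling animals or activities adds their orders. In a steady state with detailed balance, $p_i\propto\pi_ir_i$ and $W$ is self-adjoint for the stationary weights $\pi_i$, so $g$ is a positive mixture of decaying exponentials [14].

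Equation (1) is invariant under time shifts, so we absorb $t_0$ into $t$. Fix $\alpha>0$. We say that $g$ *scales with accuracy $\varepsilon$* on $[t_l,t_u]$ if, for some $C>0$,

$$|t^\alpha g(t)/C-1|\le\varepsilon\qquad(t_l\le t\le t_u).$$

We normalize $C=1$ and put $R=t_u/t_l$. The results are expressed through the decreasing function

$$\gamma(\rho)=\frac{|\Gamma(\alpha+2\pi i\rho)|}{\Gamma(\alpha)} .$$

**Theorem 1.** *For each $1<\theta<2$ there is a $\rho_0$ with the following property. Let $\rho>0$ and $0<\varepsilon<1$ satisfy either*

*(a) $\varepsilon<\gamma(\rho)$, or*

*(b) $\rho\ge\rho_0$ and $\varepsilon<\theta\gamma(\rho)$.*

*Then every mode sum of order $N$ that scales with accuracy $\varepsilon$ on $[t_l,t_u]$ obeys*

$$N\ge\rho\ln R-K, \tag{2}$$

*and, for all $t_l\le t_1<t_2\le t_u$,*

$$\#\{j:\ 1/t_2\le|\lambda_j|\le1/t_1\}\ \ge\ \rho\ln(t_2/t_1)-5\rho\ln N-K. \tag{3}$$

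*Here $K$ depends only on $\alpha,\theta,\rho,\varepsilon$. For positive mixtures of decaying exponentials the term $5\rho\ln N$ can be omitted.*

The matching construction is the ladder $\lambda_j=\lambda_0e^{j/\rho}$. Poisson summation gives the known identity [10]

$$G(t):=\frac1{\rho\,\Gamma(\alpha)}\sum_{j\in\mathbb Z}\lambda_j^\alpha e^{-\lambda_jt}
=t^{-\alpha}\sum_{n\in\mathbb Z}\frac{\Gamma(\alpha-2\pi in\rho)}{\Gamma(\alpha)}(\lambda_0t)^{2\pi in\rho}. \tag{4}$$

Let $E(\rho)=(\max-\min)/(\max+\min)$, taken over the log-periodic function $t^\alpha G(t)$. By (4) and Stirling's formula,

$$E(\rho)\le2\sum_{n\ge1}\gamma(n\rho),\qquad E(\rho)=(2+o(1))\gamma(\rho)\quad(\rho\to\infty). \tag{5}$$

**Theorem 2.** *If $\varepsilon>E(\rho)$, a chain with detailed balance and $\rho\ln R+O(1)$ states scales with accuracy $\varepsilon$. If $\varepsilon<E(\rho)$, every mode sum with real rates and this accuracy has $N\ge\rho\ln R-O(1)$.*

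Thus the constant 2 in Theorem 1 cannot be increased. Let $N_{\min}$ be the least number of states among all chains. For any $\theta<2<\theta'$ and small $\varepsilon$, the lower and upper limits of $N_{\min}/\ln R$ as $R\to\infty$ lie between the roots of $\theta\gamma(\rho)=\varepsilon$ and $\theta'\gamma(\rho)=\varepsilon$. Since $\Gamma(\alpha)\gamma(\rho)\sim\sqrt{2\pi}\,(2\pi\rho)^{\alpha-1/2}e^{-\pi^2\rho}$, both limits equal

$$\frac1{\pi^2}\left[\ln\frac1\varepsilon+\Big(\alpha-\frac12\Big)\ln\Big(\frac2\pi\ln\frac1\varepsilon\Big)+\ln\frac{2\sqrt{2\pi}}{\Gamma(\alpha)}\right]+o(1)\qquad(\varepsilon\to0). \tag{6}$$

The same formula holds under detailed balance. The number of states per decade that irreversibility can save therefore tends to zero.

Theorem 2 follows by standard arguments. Keep in (4) only the rates in $[1/(Mt_u),M/t_l]$. There are $\rho\ln R+O(1)$ of them, and the change of $t^\alpha G$ on the window tends to zero as $M\to\infty$, uniformly in $R$. A positive mixture is realized by a star-shaped chain whose centre lies outside the activity, and a star obeys detailed balance.

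For the second statement, divide the truncated $G$ by $(\max+\min)/2$. For large $M$, the function $t^\alpha G$ is then alternately above $1+\varepsilon$ and below $1-\varepsilon$ at $2\rho\ln R-O(1)$ points. Hence $g-G$ has at least $2\rho\ln R-O(1)$ zeros. Its order is at most $N+\rho\ln R+O(1)$, and by Rolle's theorem a nonzero mode sum with real rates has fewer real zeros than its order. This proves Theorem 2.

Complex rates can produce arbitrarily many zeros, so Theorem 1 needs another method. We start from the Hankel kernel $g(s+t)$ in logarithmic time, a classical device [15]. Put $a=\alpha/2$ and $\kappa(y)=(2\cosh\frac y2)^{-\alpha}$. For real measurable $\delta$ with $|\delta|\le\varepsilon<1$, let $H_\delta$ be the operator on $L^2(\mathbb R)$ with kernel

$$\kappa(u-v)\,[1+\delta(\ln(e^u+e^v))].$$

Its norm is at most $2\|\kappa\|_1$. Norms without a subscript are $L^2$ norms. Let $B_\omega$ be the space of real $L^2$ functions with Fourier spectrum in $[-\omega,\omega]$. Call $(\omega,\varepsilon)$ *coercive* if there is $c_0>0$ such that

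$$\|H_\delta\psi\|\ge c_0\|\psi\|\qquad\text{for all }\psi\in B_\omega\text{ and all }|\delta|\le\varepsilon .$$

**Lemma 1.** *If $(\omega,\varepsilon)$ is coercive and $\pi\rho<\omega$, then (2) holds.*

*Proof.* Set $\delta(\ln t)=t^\alpha g(t)-1$ on the window and $\delta=0$ elsewhere. The kernel equals $e^{a(u+v)}g(e^u+e^v)$ whenever $e^u+e^v$ is in the window.

Since $\omega>\pi\rho$, there is a Schwartz function $\zeta\in B_\omega$ whose translates by multiples of $1/\rho$ are orthonormal. To obtain it, take a smooth even bump supported in $[-\omega,\omega]$ and positive on $[-\pi\rho,\pi\rho]$, and normalize it so that $\sum_n|\hat\zeta(\nu+2\pi\rho n)|^2$ is constant.

Let $J=[\ln t_l,\ln(t_u/2)-\Delta]$. The translates centred in $J$ at distance at least $\Delta$ from its ends span a space $V$ with

$$\dim V\ge\rho(\ln R-\ln2-3\Delta)-1 .$$

By the Cauchy–Schwarz inequality, every unit vector of $V$ has norm at most $\eta(\Delta)$ outside $J$, where $\eta(\Delta)\to0$ as $\Delta\to\infty$, uniformly in $R$.

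If $\dim V>N$, some unit $\psi\in V$ satisfies $\int_J\psi(u)e^{au}f(e^u)\,du=0$ for all real solutions $f$ of (1). Every translate of $g$ is such a solution. Hence $H_\delta(\psi1_J)$ vanishes for $v\le\ln(t_u/2)$. All other $v$ are at distance at least $\Delta$ from $J$, so

$$\|H_\delta\psi\|\le2\|\kappa\|_1\,\eta(\Delta)+2\int_{|y|\ge\Delta}\kappa(y)\,dy .$$

For a large $\Delta$ independent of $R$, this contradicts coercivity. Therefore $N\ge\dim V$. ∎

Estimating the effect of $\delta$ by its operator norm gives coercivity only for $\varepsilon<|\Gamma(a+i\omega)|^2/\Gamma(a)^2$. This misses the correct threshold by a factor of order $\sqrt\omega$. To recover that factor we use the fact that $\delta$ depends only on the sum of the two times. With $x=e^y/(1+e^y)$, a change of variables gives

$$\int\psi_2\,H_\delta\psi_1=\int(1+\delta)\,A[\psi_1,\psi_2], \tag{7}$$

where

$$A[\psi_1,\psi_2](u)=\int\kappa(y)\,\psi_1(u+\ln x)\,\psi_2(u+\ln(1-x))\,dy .$$

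This function is in $L^1$ when $\psi_1,\psi_2\in L^2$. Euler's Beta integral gives

$$A[e^{i\nu_1u},e^{i\nu_2u}]=\mathrm B(a+i\nu_1,a+i\nu_2)\,e^{i(\nu_1+\nu_2)u}.$$

To each $\psi$ associate $\chi$ by $\hat\chi(\nu)=\Gamma(a+i\nu)\hat\psi(\nu)$. For band-limited $\psi_1,\psi_2$ we obtain

$$\hat A(\nu)=\frac{\widehat{\chi_1\chi_2}(\nu)}{\Gamma(\alpha+i\nu)},\qquad\int A=\frac1{\Gamma(\alpha)}\int\chi_1\chi_2 . \tag{8}$$

For $\psi\in B_\omega$ the function $\chi$ is real and $\|\chi\|\ge|\Gamma(a+i\omega)|\,\|\psi\|$.

**Lemma 2.** *If $\varepsilon<\gamma(\omega/\pi)$, then $(\omega,\varepsilon)$ is coercive.*

*Proof.* We use the $L^1$ Bernstein–Szegő inequality [16]: if $P\in L^1$ has spectrum in $[-\sigma,\sigma]$ and $s$ is real, then

$$\|P+sP'\|_1\le(1+s^2\sigma^2)^{1/2}\|P\|_1 .$$

Gauss's product formula gives, locally uniformly in $\nu$,

$$\frac{\Gamma(\alpha)}{\Gamma(\alpha+i\nu)}=\lim_{n\to\infty}n^{-i\nu}\prod_{k=0}^n\Big(1+\frac{i\nu}{\alpha+k}\Big).$$

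By (8), $\Gamma(\alpha)A[\psi,\psi]$ is the pointwise limit of translates of $\prod_{k\le n}(1+D/(\alpha+k))\chi^2$, where now $D=d/du$. Apply the inequality to each factor with $\sigma=2\omega$. Fatou's lemma yields

$$\Gamma(\alpha)\|A[\psi,\psi]\|_1\le\|\chi\|^2/\gamma(\omega/\pi).$$

By (7) and (8),

$$\int\psi\,H_\delta\psi\ge\Big(1-\frac\varepsilon{\gamma(\omega/\pi)}\Big)\frac{|\Gamma(a+i\omega)|^2}{\Gamma(\alpha)}\,\|\psi\|^2 .\qquad∎$$

A factor 2 remains. The idea of the next proof is that an approximate null vector of $H_\delta$ forces $\delta$ to oscillate at frequency $2\omega$ and also forbids the higher harmonics of this frequency. Without them, the Fourier coefficient at $2\omega$ is at most $\varepsilon/2$.

**Lemma 3.** *Let $1<\theta<2$. For all large $\omega$, the pair $(\omega,\theta\gamma(\omega/\pi))$ is coercive.*

*Proof.* Suppose this fails along a sequence $\omega\to\infty$. Put $\varepsilon=\theta\gamma(\omega/\pi)$. For each $\omega$ choose $\delta=\varepsilon d$ with $|d|\le1$, and $\psi\in B_\omega$, such that

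$$\|\chi\|=|\Gamma(a+i\omega)|,\qquad\|H_\delta\psi\|\le\varepsilon/\omega .$$

Then $\|\psi\|\le1$. All implied constants below are independent of $\omega$.

*(i) The envelope.* Write $\psi=be^{i\omega u}+\bar be^{-i\omega u}$, where $b$ has spectrum in $[-\omega,0]$. Then $\|b\|^2\le1/2$. For $\nu>0$,

$$-\frac{d}{d\nu}\ln|\Gamma(a+i\nu)|=\sum_{n\ge0}\frac\nu{(a+n)^2+\nu^2},$$

which is positive and exceeds 1 for large $\nu$. Thus $|\Gamma(a+i\omega)/\Gamma(a+i\omega+i\xi)|=O(e^{-|\xi|})$ for $-\omega\le\xi\le0$, and

$$\int e^{2|\xi|}|\hat b(\xi)|^2d\xi=O(1). \tag{9}$$

So $b$ is entire, and it is bounded both in the Sobolev space $H^2$ and in $L^2$ of the strip $|\mathrm{Im}\,u|<1$.

*(ii) Stationary phase.* For fixed $k\ge1$ put

$$b_k(u)=b(u-\ln2k),\qquad\beta_k=\mathrm B(a+i\omega,\,a+i(2k-1)\omega).$$

Stirling's formula gives $|\beta_k|\asymp\omega^{-1/2}$. We claim that for $c\in H^2$,

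$$A[\psi,ce^{i(2k-1)\omega u}]=\beta_k\,e^{2ik\omega u}\,b_k(u)\,c\big(u+\ln(1-\tfrac1{2k})\big)+O_k(\|c\|_{H^2}/\omega), \tag{10}$$

with the error measured in $L^1$.

The part $be^{i\omega u}$ of $\psi$ contributes $e^{2ik\omega u}\int\kappa\, e^{i\omega\Phi}F\,dy$, where

$$\Phi=\ln x+(2k-1)\ln(1-x),\qquad F(y)=b(\cdot+\ln x)\,c(\cdot+\ln(1-x)).$$

The $L^1$-valued function $F$ and its first two derivatives are $O(\|c\|_{H^2})$, uniformly in $y$. The derivative $\Phi'=1-2kx$ has a single simple zero $y_k$ and nonzero limits at $\pm\infty$. Replacing $F$ by $F(y_k)$ gives exactly the main term of (10). The quotient $(F-F(y_k))/\Phi'$ and its derivative are $O_k(\|c\|_{H^2})$, and $\kappa,\kappa'$ are integrable, so one integration by parts bounds the remainder. For the part $\bar be^{-i\omega u}$ the phase has derivative $-(1-x)-(2k-1)x\le-1$, and integration by parts applies directly. This proves (10).

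*(iii) The fundamental.* Put $d_k=d\,e^{2ik\omega u}$ for $k\in\mathbb Z$. We have

$$A[\psi,\psi]=2\,\mathrm{Re}\,A[\psi,be^{i\omega u}],\qquad\int A[\psi,\psi]=\frac{\|\chi\|^2}{\Gamma(\alpha)}=\frac{\varepsilon|\beta_1|}\theta .$$

Insert (10) into (7) and divide by $2\varepsilon|\beta_1|$. With $z=-\beta_1/|\beta_1|$ this gives $\mathrm{Re}\,z\int d_1b_1^2=1/(2\theta)+O(\omega^{-1/2})$. Hence $X=\mathrm{Re}(zd_1b_1^2)-\frac12|b_1|^2$ satisfies

$$\liminf\int X\ge\frac1{2\theta}-\frac14>0. \tag{11}$$

*(iv) The harmonics.* Let $k\ge2$ and let $c$ have spectrum in $[-\omega,\omega]$. By (8) the left side of (10) has integral zero. Equations (7) and (10) then give, after a translation of $c$,

$$\int d_kb_k\,c=O_k(\omega^{-1/2}\|c\|_{H^2}).$$

This extends to all $c\in H^2$, because the part of $c$ outside the band has norm $O(\omega^{-2}\|c\|_{H^2})$. Therefore $r_k=(1-D^2)^{-1}(d_kb_k)$ tends to zero in $L^2$. Since $\|r_k\|\le1$, the function $q=\sum_{k\ge2}2^{-k}|r_k|^2$ has $\int q\to0$.

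*(v) Localization.* Define

$$w(u)=\int_{-1}^1|b(u+is)|^2ds+\frac{q(u)}{\omega^{-1}+\int q},\qquad Y(y)=\int e^{-|u-y|}w(u)\,du>0 .$$

By (9), $\int Y=O(1)$. Also $\int dy\int_y^{y+1}X=\int X$. By (11) there is $c_1>0$ such that, for every large $\omega$ in the sequence, some $y$ satisfies $\int_y^{y+1}X\ge c_1Y(y)$.

Move this $y$ to the origin, and divide $b$ and all $r_k$ by $Y(y)^{1/2}$. Now $\int_0^1X\ge c_1$, each $r_k$ tends to zero locally in $L^2$, and the functions $b$ are locally bounded in $L^2$ of the strip. Along a subsequence, $z\to z^*$, the functions $b$ converge locally uniformly to an analytic $b^*$, and each $d_k$ converges weak-* in $L^\infty$ to some $d_k^*$. In the limit,

$$\int_0^1\Big[\mathrm{Re}\big(z^*d_1^*(b_1^*)^2\big)-\tfrac12|b_1^*|^2\Big]du\ge c_1 . \tag{12}$$

In particular $b^*\not\equiv0$, so its zeros are isolated. For $k\ge2$, the product $d_kb_k=(1-D^2)r_k$ tends to zero as a distribution. Thus $d_k^*b_k^*=0$, and $d_k^*=d_{-k}^*=0$ almost everywhere.

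*(vi) Contradiction.* After the translation, $d_k=de^{ik\vartheta}$ with $\vartheta=2\omega u+\text{const}$. Let $\mathcal F_n(\varphi)=\sum_{|k|<n}(1-|k|/n)e^{ik\varphi}\ge0$ be Fejér's kernel. For every $\varphi$,

$$(1+d)\,\mathcal F_n(\vartheta+\varphi)+(1-d)\,\mathcal F_n(\vartheta+\varphi+\pi)\ge0 .$$

For $k\ne0$, $e^{ik\vartheta}$ tends weak-* to zero. The limit of this inequality is therefore

$$2+4(1-1/n)\,\mathrm{Re}(d_1^*e^{i\varphi})\ge0 .$$

Taking all $n$ and all rational $\varphi$ gives $|d_1^*|\le1/2$ almost everywhere. This contradicts (12). ∎

The hypotheses (a) and (b) are strict inequalities, so they persist when $\gamma(\rho)$ is replaced by $\gamma(\omega/\pi)$ with $\omega$ slightly above $\pi\rho$. Lemmas 1–3 therefore prove (2).

To locate the rates we remove the unwanted ones with a filter that hardly changes the power law. Compactly supported measures that annihilate prescribed real rates are also used in Ref. [12].

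**Lemma 4.** *Let $\varepsilon<\varepsilon'<1$. There is $M=M(\alpha,\varepsilon,\varepsilon')$ with the following property. If $g$ has order $N$ and accuracy $\varepsilon$ on $[t_1,t_2]$, then some mode sum using only its rates with $1/t_2\le|\lambda_j|\le1/t_1$ has accuracy $\varepsilon'$ on $[MN^2t_1,\ t_2/(MN^3)]$.*

*Proof.* For a measure $m$ write $m\star g(t)=\int g(t+s)\,dm(s)$, and let $|m|$ be its total variation. Fix a small $\eta>0$.

For the fast rates, put $\tau=N^2t_1/\eta$. Let $n_1$ be the $N$-fold convolution of the uniform probability on $[0,\tau/N]$. Then $|D^kn_1|\le(2N/\tau)^k$ for $k\le N$. The real measure

$$m_1=\prod_{|\lambda_j|>1/t_1}(1-D/\lambda_j)\,n_1$$

is supported in $[0,\tau]$, and $|m_1-n_1|\le(1+2\eta/N)^N-1=O(\eta)$.

For the slow rates, put $T=\eta t_2/N$ and $T'=T/(4N^2)$. A polynomial $P$ of degree below $N$ obeys Markov's inequality $\max|P'|\le(2N^2/T)\max|P|$ on $[0,T]$. It follows that $|P(0)|\le2\max_{[T',T]}|P|$. By the Hahn–Banach theorem there is a real measure $\mu$ on $[T',T]$, with $|\mu|\le2$, such that $n_2=\delta_0-\mu$ annihilates these polynomials. Here $\delta_0$ is the unit mass at zero.

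For $k\le N$, the $k$-fold primitive $I^kn_2$ is supported in $[0,T]$ and has variation at most $3T^k$. If there are $\ell$ slow rates, set

$$m_2=\prod_{|\lambda_j|<1/t_2}(D-\lambda_j)\,I^\ell n_2 .$$

Then $|m_2-n_2|\le3[(1+\eta/N)^N-1]=O(\eta)$.

Integration by parts shows that $\tilde g=(m_1*m_2)\star g$ satisfies (1) with the fast and slow factors deleted. Let $\tau/\eta\le t\le\eta T'$. All values of $g$ entering $\tilde g(t)$ are taken in $[t_1,t_2]$ and are at most $2t^{-\alpha}$. Moreover,

$$|t^\alpha\, n_1\star g-1|\le\varepsilon+O(\eta),\qquad t^\alpha|(n_1*\mu)\star g|\le4\eta^\alpha .$$

Hence $\tilde g$ has accuracy $\varepsilon+O(\eta+\eta^\alpha)$. Take $\eta$ small and $M=4/\eta^2$. ∎

Choose $\varepsilon'>\varepsilon$ still satisfying (a) or (b), and apply (2) to $\tilde g$. This gives (3) with a larger $K$. If the shortened window is empty, the right side of (3) is negative.

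For a positive mixture we simply delete the unwanted terms. For $t\ge t_1$ the slow ones contribute at most $e\,g(t_2)$ and the fast ones at most $e^{1-t/t_1}g(t_1)$. Both are small relative to $t^{-\alpha}$ on $[Mt_1,t_2/M]$, for a large $M$ independent of $N$. This completes the proof of Theorem 1.

The theorem also applies to periodic sequences. In a hidden Markov model of the symbols, the probability of observing $L$ consecutive copies of "1-6" has the form $g(L)=p\,Z^{L-1}r$. The matrix $Z$ describes one cycle and acts on the $N$ hidden states labelled 1. Let $z_j$ be its eigenvalues. Suppose that $g$ scales with accuracy $\varepsilon$ at the integers of $[L_l,L_u]$. Then

$$\tilde g(t)=\sum_{n\ge0}g(L_l+n)\,\frac{e^{-t}t^n}{n!} \tag{13}$$

is a mode sum with rates $1-z_j$. Since $g$ is nonincreasing, the terms with $|n-t|>t^{2/3}$ contribute $O(e^{-t^{1/3}/3})$. For $ML_l\le t\le L_u/2$, the other terms lie in the window and have $(L_l+n)/t=1+O(M^{-1/3})$. Thus $\tilde g$ scales there with accuracy arbitrarily close to $\varepsilon$ when $M$ is large.

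Consequently **(2) and (3) hold for periodic sequences, with $|1-z_j|$ in place of $|\lambda_j|$.** If $N=R^{o(1)}$, the eigenvalues of the cycle matrix must approach the marginal value 1 with at least the stated density per e-fold.

The bound is again attained by the ladder. Take $N$ separate 1-6 loops, repeated with probabilities $z_j=e^{-\lambda_j}$ and entered from a common resting state with suitable weights. This chain is the symbolic dynamics of a piecewise linear Markov map in which every periodic orbit is strictly unstable.

A term of order $\ln N$ is unavoidable in (3). Take $L_l=1$ in (13), with $g(L)=L^{-\alpha}$ for $L\le N$ and zero beyond. Up to normalization, the result is the duration density of a one-way chain like that of Ref. [7]. It scales on $[M,N/2]$ although all its rates equal 1. So the coefficient 5 cannot be lowered below 1.

For the gilts $\alpha=2$, and

$$\gamma(\rho)^2=\frac{(1+\sigma^2)\,\pi\sigma}{\sinh\pi\sigma},\qquad\sigma=2\pi\rho . \tag{14}$$

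Table I gives the resulting densities for long windows. The window reported in Ref. [2] is short: $t_0=21.3$ s and durations from 30 to 2000 s give $[t_l,t_u]=[51.3,2021.3]$ s. Since we have not evaluated $K$, we treat this window directly.

Put $s_i=25.65\times3.4^i$ s for $i=0,\dots,3$. The matrix $4s_is_j\,g(s_i+s_j)$ has rank at most $N$. It differs from $S_{ij}=4s_is_j/(s_i+s_j)^2$ by at most $\varepsilon S_{ij}$ in each entry, hence by at most $\varepsilon\|S\|$ in norm. Reflection symmetry splits $S$ into two $2\times2$ blocks, with eigenvalues $2.440,\ 0.359$ and $1.110,\ 0.091$. By Weyl's inequality, $N\ge3$ if $\varepsilon\le0.14$, and $N\ge4$ if $\varepsilon\le0.037$.

Conversely, take $\rho=1/\ln4$ in (4) and keep the five lifetimes 20, 80, 320, 1280 and 5120 s. The oscillation of $t^2G$ about 1 is below $0.041$. On the window, the omitted fast and slow terms contribute less than $0.006$ and $0.015$ to $t^2G$. The truncated sum therefore satisfies $0.938\le t^2G\le1.041$, which is an accuracy better than 6% after rescaling. At 6% accuracy the fitted law needs three, four or five hidden states.

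In summary, the inference from scaling to criticality has a rigorous form. A finite hidden Markov dynamics that scales over a long window must either have a number of states growing as a power of the range, or contain nearly marginal modes throughout it. The least density of states is (6), with or without detailed balance. The duration law of the gilts requires hidden states, but its window is too short to require a marginal orbit or a departure from equilibrium. This statement concerns the published fit, as we have analysed no new data. Whether complex rates give any saving at a fixed nonzero $\varepsilon$ remains open. For the accuracies in Table I the saving is at most 0.22 states per decade.

| Accuracy $\varepsilon$ | Necessary for any chain | Sufficient with detailed balance |
|---|---|---|
| 5% | 1.38 | 1.60 |
| 1% | 1.86 | 2.06 |

**Table I.** Hidden states per decade for $\alpha=2$ and $R\to\infty$, evaluated from Theorem 1(a), Theorem 2, (5) and (14).

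---

[1] G. M. Viswanathan et al., Nature **381**, 413 (1996).

[2] A. Harnos, G. Horváth, A. B. Lawrence and G. Vattay, arXiv:chao-dyn/9901009.

[3] S. Petrovskii, A. Mashanova and V. A. A. Jansen, Proc. Natl. Acad. Sci. USA **108**, 8704 (2011).

[4] A. C. Costa, G. Sridhar, C. Wyart and M. Vergassola, arXiv:2301.01111.

[5] D. Y. Takahashi and A. El Hady, arXiv:2611.02220.

[6] P. Manneville, J. Physique **41**, 1235 (1980).

[7] P. Gaspard and X.-J. Wang, Proc. Natl. Acad. Sci. USA **85**, 4591 (1988).

[8] A. Feldmann and W. Whitt, Perform. Eval. **31**, 245 (1998).

[9] T. Bochud and D. Challet, arXiv:physics/0605149.

[10] G. Beylkin and L. Monzón, Appl. Comput. Harmon. Anal. **28**, 131 (2010); W. McLean, arXiv:1606.00123, Theorem 1.

[11] D. W. Kammler, SIAM J. Numer. Anal. **13**, 761 (1976).

[12] D. Darrow, arXiv:2612.31705, Theorems 3.1 and 3.2.

[13] Y. Song, arXiv:2610.08816, Theorem 1.

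[14] Y. Tu, Proc. Natl. Acad. Sci. USA **105**, 11737 (2008).

[15] H. Widom, Trans. Amer. Math. Soc. **121**, 1 (1966).

[16] R. P. Boas, *Entire Functions* (Academic Press, New York, 1954), Sec. 11.4.
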